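\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{quest}[thr]{Question}
\newtheorem{prob}[thr]{Problem}
\numberwithin{equation}{section}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\U{{\mathcal U}}
\def\D{{\mathcal D}}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Dn}{Down}
\newcommand{\step}[1]{\textit{Step~#1.}}

\begin{document}

\title[A dichotomy for tropical matrix factorization]{A complexity dichotomy for tropical matrix factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem $k$-TMF asks whether a given integer matrix is a min-plus product of a matrix with $k$ columns and a matrix with $k$ rows. It was known to be solvable in polynomial time for $k\leq3$ and NP-complete for $k\geq7$. We settle the remaining cases: the problem is solvable in polynomial time for $k=4$, as Shitov expected, and it is NP-complete for every $k\geq5$.
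\end{abstract}

\maketitle

\section{Introduction}

In the \textit{tropical semiring}, the sum of two real numbers is their minimum and the product is their ordinary sum. Accordingly, matrices are multiplied by the rule $[B\otimes C]_{ij}=\min_t(B_{it}+C_{tj})$. We study the rank function that corresponds to this product.

\begin{defn}
A matrix $A\in\R^{m\times n}$ has \textit{factor rank} at most $k$ if $A=B\otimes C$ for some $B\in\R^{m\times k}$ and $C\in\R^{k\times n}$.
\end{defn}

This function is also called the combinatorial rank or the Barvinok rank. It comes from combinatorial optimization, where some hard problems become tractable on matrices of bounded factor rank~\cite{Barv,Barv2}. In tropical geometry, it counts the points needed to enclose the columns of $A$ in their tropical convex hull~\cite{DSS}.

Barvinok asked in 1993 whether matrices of any fixed factor rank $k$ can be recognized in polynomial time~\cite{Barv}. They can for $k\leq2$, see~\cite{DSS}, and for $k=3$ by a theorem of Shitov~\cite{Sh3}. In general the answer is negative unless $\mathrm{P}=\mathrm{NP}$, because Shitov~\cite{Sh7} proved that the problem is NP-complete for every $k\geq7$. These results leave three cases.

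\begin{quest}\label{que}
What is the complexity of recognizing matrices of factor rank at most $k$ for $k=4,5,6$?
\end{quest}

In~\cite[Section~2]{ShB}, Shitov expressed the belief that the case $k=4$ is polynomial and left the other two without a prediction. We answer Question~\ref{que} in full. The problem is polynomial for $k=4$ and NP-complete for $k\geq5$, so five is the optimal bound in the theorem of~\cite{Sh7} unless $\mathrm{P}=\mathrm{NP}$.

Most of the paper is devoted to the algorithm for $k=4$. Its running time is polynomial in the binary length of the input, but the exponent is very large. Our hardness proof uses large entries, so for $k=5,6$ it says nothing about input written in unary; the proof in~\cite{Sh7} covers such input for $k\geq7$.

Three ideas are borrowed. The use of an identity block to occupy some of the rank-one terms is from~\cite{Sh7}. The encoding of \textsc{Partition} by a closed chain of two-state gadgets is modeled on the work of Edmonds on embeddings into $\ell_\infty^d$~\cite{Edm}. Bounding a domination number through its fractional version and the VC-dimension follows~\cite{ABKKW}.

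We write $a^+=\max\{a,0\}$ for a real number $a$. The word \textit{increasing} always means strictly increasing.

\section{Preliminaries}

For a fixed positive integer $k$, we consider the following problem, with the input written in binary.

\begin{prob} TROPICAL MATRIX $k$-FACTORIZATION ($k$-TMF).

Given $A\in\Z^{m\times n}$.

Question: Is the factor rank of $A$ at most $k$?
\end{prob}

This problem belongs to NP~\cite[Section~2]{Sh7}. We work with the matrix $N=-A$ and call its rows and columns \textit{vertices}. A \textit{layer} is a real function $\varphi$ on the vertices such that
$$\varphi(c)-\varphi(r)\leq N(r,c)$$
for every row $r$ and column $c$. The entry $(r,c)$ is \textit{tight} in $\varphi$ if equality holds. Setting $\varphi_t(r)=B_{rt}$ and $\varphi_t(c)=-C_{tc}$, we see that the factor rank is at most $k$ if and only if some $k$ layers \textit{cover} $N$, which means that every entry is tight in one of them. Exchanging rows with columns and negating the layers turns every statement into its \textit{dual}.

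We represent an inequality $x(v)\geq x(u)+w$ by an arc $u\to v$ of weight $w$. A system of such inequalities is feasible if and only if it has no cycle of positive weight, and it can be solved in polynomial time. In particular, we can find a layer in which prescribed entries are tight, if there is one.

To \textit{guess} an object means to try all of polynomially many candidates. Every branch of the computation is stopped after the time that the correct guess would need, and its output is verified. The symbols $\pm\infty$ stand for sufficiently large numbers of polynomial length.

The hardness result is proved in Section~\ref{sechard}. The algorithm has two parts. In Sections~\ref{secest} and~\ref{sectwo} we show that two of the four layers can be recovered from a bounded number of rows and columns. It remains to find the other two, and these two may involve many independent choices. Section~\ref{secseg} arranges the vertices on a line and cuts it into segments on which one of the unknown layers dominates. Sections~\ref{secfree} and~\ref{secpieces} show that the choices inside a segment interact through a single real parameter, which takes its values in a union of polynomially many intervals. The results are combined in Section~\ref{secmain}.

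\section{Reducing Partition to factorizations}\label{sechard}

The problem \textsc{Partition} asks whether positive integers $a_1,\ldots,a_n$ can be split into two parts with equal sums. It is NP-complete~\cite{GJ}. We may assume that the total sum is $L=6b$ for an integer $b$.

\begin{lem}\label{lemhard}
For every fixed $k\geq5$, \textsc{Partition} reduces to $k$-TMF in polynomial time.
\end{lem}

\begin{proof}
\step1 Consider the closed walk in $\Z^3$ that starts at the origin and makes $n+4$ steps by each of the vectors $(-2,1,1)$, $(1,-2,1)$, $(1,1,-2)$ in turn. It traces a triangle. For its points put $d(z,z')=\max_t(z'_t-z_t)$. If $z\neq z'$, then $d(z,z')\geq1$, with equality only if $z'-z$ is one of the three vectors. This happens for consecutive points, and when $z$ follows a corner and $z'$ precedes it. So the simple cycles in which every step has $d=1$ are the whole walk and three small triangles at the corners.

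\step2 Place two \textit{tokens} at each point and give them \textit{gains}. The tokens at the corners have gain $L-b$. Choose $n$ points that are neither corners nor next to corners, and give the tokens at the $i$th of them gains $L$ and $L+a_i$. All other tokens have gain $L$.

The matrix has a row $r_e$ and a column $c_e$ for every token $e$, and a row $r_t$ and a column $c_t$ for $t=1,\ldots,k-2$. For a token $e$ at the point $z$, put $\varphi_t(r_e)=\varphi_t(c_e)=Lz_t$, where $z_t=0$ for $t>3$. Put $\varphi_t(r_t)=\varphi_t(c_t)=0$ and $\varphi_t(r_{t'})=-\varphi_t(c_{t'})=H$ for $t'\neq t$, where $H$ is large. Let $N(r_e,c_e)$ be the gain of $e$, and define every other entry as $\max_t(\varphi_t(c)-\varphi_t(r))$.

\step3 If $(r,c)$ and $(r',c')$ are tight in one layer, then
$$N(r,c)+N(r',c')\leq N(r,c')+N(r',c).$$
This inequality fails for $(r_t,c_t)$ and any other diagonal entry. Hence in any $k$ layers that cover $N$, the entries $(r_e,c_e)$ are covered by two layers. Conversely, two such layers cover $N$ together with $\varphi_1,\ldots,\varphi_{k-2}$.

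\step4 The diagonal entries of a set $S$ of tokens can be tight in one layer if and only if, along every cycle of distinct tokens of $S$, the total gain is at most $L$ times the total of $d$. Two tokens at one point violate this, so each of the two layers takes one token from every point. For such a set, a cycle having a step with $d\geq2$ satisfies the condition because $\sum a_i=L$, and so do the corner triangles. The whole walk satisfies it exactly when the numbers $a_i$ collected by $S$ sum to at most $3b$. Thus the two layers exist if and only if a partition exists.
\end{proof}

\section{Estimating a factorization from a few vertices}\label{secest}

In this section and the next, we fix four layers that cover $N$. Raise the values at the columns as far as possible, and then lower the values at the rows. Now every vertex has, for every $t$, a \textit{$t$-partner} with which it forms an entry tight in layer $t$.

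We identify a vertex $v$ with the vector $(v_1,\ldots,v_4)$ of its values and write $v^{ab}=v_a-v_b$. A value is \textit{better} if it is larger at a column or smaller at a row. For a row vector $x$ and a column vector $y$, taken in either order, $\Top(x,y)$ is the set of layers $t$ that maximize $y_t-x_t$. Thus $t\in\Top(x,y)$ if and only if $y^{tm}\geq x^{tm}$ for all $m$.

\begin{defn}\label{defest}
Let $S$ be a set of vertices, called \textit{anchors}, that contains a row and a column. The \textit{estimate of level $0$} of a column $c$ is given by $c^{(0)}_t=\min_{r\in S}(r_t+N(r,c))$. The layer $t$ is \textit{essential} for $c$ at level $\ell$ if $\Top(r,c^{(\ell)})=\{t\}$ for some row $r\in S$. We let $c^{(\ell+1)}_t$ be the least of $c^{(\ell)}_t$ and the numbers $r^{(\ell)}_t+N(r,c)$, where $r$ runs over the rows for which $t$ is essential at level $\ell$. The definitions for rows are dual.

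A pair $(r,c)$ is a \textit{$t$-conflict} at level $\ell$ if $c^{(\ell)}_t-r^{(\ell)}_t>N(r,c)$. In this case $r$ and $c$ are \textit{$t$-doubtful} at that level.
\end{defn}

\begin{lem}\label{lemest}
(1) The estimate $v^{(\ell)}$ is at least as good as $v^{(\ell+1)}$, which is at least as good as $v$.

(2) If $v^{(\ell)}_t\neq v_t$, then $v$ and its $t$-partner form a $t$-conflict at level $\ell$.

(3) If $v$ is $t$-doubtful at level $\ell+1$, then $t$ is not essential for $v$ at level $\ell$.
\end{lem}

\begin{proof}
Suppose that $v^{(\ell)}$ lies between $v^{(0)}$ and $v$. For any anchor of the opposite kind, the largest difference with $v^{(\ell)}$ is then the corresponding entry of $N$. So $v^{(\ell)}_t=v_t$ whenever $t$ is essential for $v$. This gives (1) by induction, and (2) follows. The update rule removes all $t$-conflicts at a vertex for which $t$ is essential, which is (3).
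\end{proof}

\begin{defn}
Put $\ell_0=10^4$. An entry $(r,c)$ is \textit{safe in $t$} if neither endpoint is $t$-doubtful at level $\ell_0$ and $c^{(\ell_0)}_t-r^{(\ell_0)}_t=N(r,c)$. It is \textit{$t$-suspect} if it is safe in no layer and $c^{(\ell_0)}_t-r^{(\ell_0)}_t\geq N(r,c)$. The layer $t$ is \textit{misread} if some $t$-suspect entry is not tight in $t$.
\end{defn}

An entry that is safe in $t$ is tight in $t$, by Lemma~\ref{lemest}(2). Our aim is to choose a bounded set of anchors for which at most two layers are misread. We first attach a bounded certificate to a misread layer.

Let $W_0$ consist of the endpoints of a $t$-suspect entry that is not tight in $t$. To get $W_{i+1}$ from $W_i$, add two vertices for every $v\in W_i$ and every layer $m$. One is the $m$-partner of $v$. The other forms an $m$-conflict with $v$ at the highest level, up to $\ell_0$, at which $v$ is $m$-doubtful, if there is such a level. Put $W=W_3$, so that $4|W|<\ell_0$. Conflicts can only disappear as the level grows. Hence for some $\ell<\ell_0$ every vertex of $W$ is doubtful in the same layers at levels $\ell$ and $\ell+1$.

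The set $W$, with the vectors $\hat v=v^{(\ell)}$ and the doubtful layers at level $\ell$, is a \textit{witness} for $t$. Inside a witness, conflicts and doubt refer to level $\ell$. We call $v$ \textit{exact} in $m$ if $\hat v_m=v_m$. An \textit{$m$-link} is an $m$-conflict that is tight in $m$ or has an endpoint exact in $m$. By construction, every $m$-doubtful vertex of $W_2$ lies in an $m$-link inside $W$, and in a tight one if it is not exact in $m$.

\begin{defn}
A vertex $x$ \textit{respects} a witness if, for every $v\in W$ of the opposite kind,

(r1) the largest of the four differences between $\hat v$ and $x$ equals the entry of $N$ at $v$ and $x$;

(r2) $\Top(\hat v,x)\neq\{m\}$ whenever $v$ is $m$-doubtful.
\end{defn}

By Lemma~\ref{lemest}, all anchors respect the witnesses they produce. We will often use the following form of (r1): a layer $m$ lies in $\Top(v,x)$ if and only if it lies in $\Top(\hat v,x)$ and $v$ is exact in $m$.

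\section{Recovering two of the four layers}\label{sectwo}

If no bounded set of anchors suffices, we will find many witnesses that respect each other. This section shows that such a family is too constrained to involve three misread layers.

\begin{defn}
A sequence $J(1),\ldots,J(20)$ of triples of witnesses is \textit{homogeneous} if

(h1) for $i\neq j$, the vertices of $J(i)$ respect the witnesses of $J(j)$;

(h2) the triples are labeled alike: equal labels play the same role in the construction, have the same doubtful and exact layers, and form the same conflicts and tight entries;

(h3) for any labeled vectors $v,w$, true or estimated, and any layers $a,b$, the sign of $v^{ab}(i)-w^{ab}(j)$ depends only on the sign of $i-j$.
\end{defn}

Fix such a sequence. We write $\Up(r,c)=\Top(r(i),c(j))$ for $i<j$, and $\Dn(r,c)$ for the same set with $i>j$. Reversing the sequence exchanges $\Up$ and $\Dn$. For real sequences, $X\approx Y$ means that $X(i)<Y(j)$ and $Y(i)<X(j)$ whenever $i<j$. By (h3), it is enough to check this for one pair $i<j$, the relation is transitive, and it implies that $X$ and $Y$ are increasing.

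\begin{lem}\label{lemlink}
Let $(r,c)$ be a $t$-link and $a\in\Up(r,c)$. Then $a\neq t$ and $\hat r^{at}\approx\hat c^{at}$. If the link is tight in $t$, then also $\hat r^{at}\approx r^{at}\approx c^{at}$. For $b\in\Dn(r,c)$, the same holds with $tb$ in place of $at$.
\end{lem}

\begin{proof}
Both endpoints are exact in $a$ and one of them is not exact in $t$, so $a\neq t$. The conflict gives $\hat c^{at}(j)<\hat r^{at}(j)$. If an endpoint is exact in $t$, then (r1) gives $\hat r^{at}(i)\leq\hat c^{at}(j)$ for $i<j$. If the link is tight, then $\hat c^{at}\leq c^{at}\leq r^{at}\leq\hat r^{at}$ at every index, and
$$\hat r^{at}(i)\leq c^{at}(k)\leq r^{at}(k)\leq\hat c^{at}(j)\quad\text{for }i<k<j.$$
In both cases, the intervals $[\hat c^{at}(j),\hat r^{at}(j)]$ have positive length and follow one another, which proves the claim. For $b$, reverse the sequence.
\end{proof}

\begin{lem}\label{lemdouble}
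Let $v\in W_2$ be doubtful in two layers $s,t$. The other layers can be named $a,b$ so that $\hat v^{as},\hat v^{at},\hat v^{sb},\hat v^{tb}$ are increasing, and every $s$-link or $t$-link containing $v$ has $\Up=\{a\}$ and $\Dn=\{b\}$.
\end{lem}

\begin{proof}
Order the layers by the growth of the coordinates of $\hat v$ along the sequence; this is a total preorder by (h3). By Lemma~\ref{lemlink}, neither $s$ nor $t$ is maximal or minimal. So the other two layers are the unique maximum $a$ and the unique minimum $b$.

Take an $s$-link $\{v,w\}$. Its set $\Up$ consists of layers strictly above $s$. Suppose that it contains $t$. By (r2), another layer $m$ is tied with $t$ in $\Top(\hat v(j),w(i))$ for all $i,j$ in the relevant order. Then $\hat v^{tm}$ is constant, which forces $m=s$, although $t$ is strictly above $s$. So $\Up=\{a\}$, and the other assertions are symmetric.
\end{proof}

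\begin{lem}\label{lemmask}
Let $\{s,t,a,b\}$ be the four layers, $(r,w)$ an $s$-link, and $(r',c')$ a $t$-link that is neither an $a$-conflict nor a $b$-conflict. Assume that $a\in\Up(r,c')$ and $b\in\Dn(r,c')$. If $(r,w)$ is tight in $s$, or $r'$ is exact in $s$, then $t\notin\Up(r,w)\cup\Dn(r,w)$.
\end{lem}

\begin{proof}
By symmetry, suppose that $t\in\Up(r,w)$; then $w$ is exact in $t$. Let $1<i<j-1$. For $m=a$ choose $k<i$, and for $m=b$ choose $i<k<j$. In both cases
$$\hat w^{tm}(j)\geq r^{tm}(k)\geq(\hat c')^{tm}(i)>(\hat r')^{tm}(i).$$
Hence $\Top(r'(i),\hat w(j))$ and $\Top(\hat r'(i),w(j))$ are contained in $\{s,t\}$. By (r2) for $w$, the first set contains $t$. Since $w$ is exact in $t$, so does the second, and by (r2) for $r'$ the second set is $\{s,t\}$. Therefore $w^{ts}$ is constant.

Lemma~\ref{lemlink} now shows that $(r,w)$ is not tight in $s$. It also shows that $\hat w^{ts}$ is increasing, so $w$ is not exact in $s$. If $r'$ were exact in $s$, then $s\in\Top(r'(i),w(j))$ would make $w$ exact in $s$. So both alternatives of the hypothesis fail.
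\end{proof}

\begin{defn}
A \textit{chain of type $\{s,t\}$} consists of an $s$-link $(r,c)$ and a $t$-link $(r',c')$ such that, for a suitable naming $a,b$ of the other layers,

(c1) $a\in\Up(x,y)$ and $b\in\Dn(x,y)$ for all $x\in\{r,r'\}$ and $y\in\{c,c'\}$;

(c2) $r^{as}\approx c^{as}\approx\hat r^{as}\approx\hat c^{as}$, the same holds for $sb$, and the same holds for $(r',c')$ with $t$ in place of $s$;

(c3) the links share a vertex, or $\hat x^{st}=\hat y^{st}$ for the row $x$ of one link and the column $y$ of the other.
\end{defn}

Note that the four vertices of a chain are exact in $a$ and $b$, and their sequences $v^{ab}$ are all related by $\approx$.

\begin{lem}\label{lemchain}
In a homogeneous sequence, a witness for $t$ contains a chain whose type includes $t$.
\end{lem}

\begin{proof}
\step1 If a vertex of $W_1$ is doubtful in $t$ and in another layer $s$, take its two links. They satisfy (c1) and (c3) by Lemma~\ref{lemdouble}. In Steps~2--4 we assume that there is no such vertex.

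\step2 Let $W_0=\{r,c'\}$. By duality we may assume that $c'$ is not exact in $t$, so $t$ is its only doubtful layer. The entry $(r,c')$ is tight in some layer $s\neq t$ and is not safe. Thus $r$ is $s$-doubtful, and hence not $t$-doubtful. So $(r,c')$ is not a conflict in any layer, and
$$\hat c'_s-\hat r_s=\hat c'_t-\hat r_t=N(r,c').$$
This will give (c3).

Suppose that $r$ has a second doubtful layer. By Lemma~\ref{lemdouble}, the sequences $\hat r^{tm}$ with $m\neq t$ all increase or all decrease. For $i\neq j$ in a suitable order we get $\hat r^{tm}(i)<\hat r^{tm}(j)\leq(\hat c')^{tm}(j)$ for all $m\neq t$. As $r$ is exact in $t$, (r1) then gives $\Top(r(i),c'(j))=\{t\}$. This is impossible, since $c'$ is not exact in $t$. So $s$ is the only doubtful layer of $r$.

\step3 In the two layers other than $s$ and $t$, both $r$ and $c'$ are exact and the entry $(r,c')$ is not tight. By (r2) for $r$, we can choose $a\in\Up(r,c')$ and $b\in\Dn(r,c')$ among these two layers. For $m\in\{s,t\}$ we have $(\hat c')^{am}(j)<\hat r^{am}(j)$. We also have $\hat r^{am}(i)\leq(\hat c')^{am}(j)$ for $i<j$, because one of $r,c'$ is exact in $m$. The same reasoning applies to $b$, so
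$$\hat r^{am}\approx(\hat c')^{am}\quad\text{and}\quad\hat r^{mb}\approx(\hat c')^{mb}\quad\text{for }m\in\{s,t\}.$$
In particular, $a\neq b$.

\step4 Take an $s$-link $(r,c)$ and a tight $t$-link $(r',c')$. The vertex $r'\in W_1$ is exact in $s$ by the assumption in Step~1. Lemma~\ref{lemmask}, its dual, and Lemma~\ref{lemlink} show that both links have $\Up=\{a\}$ and $\Dn=\{b\}$. For $i<k<l<j$ we then have
\begin{gather*}
(r')^{as}(i)\leq(c')^{as}(k)<\hat c^{as}(j)\leq c^{as}(j),\\
(r')^{at}(i)\leq(\hat r')^{at}(i)<r^{at}(k)\leq c^{at}(j),\\
(r')^{ab}(i)\leq(c')^{ab}(k)<r^{ab}(l)\leq c^{ab}(j).
\end{gather*}
So $a\in\Up(r',c)$, and symmetrically $b\in\Dn(r',c)$. This proves (c1).

\step5 It remains to prove (c2), in both cases. The relations between the estimates follow from Lemma~\ref{lemlink}. Suppose that a vertex of the chain is not exact in the layer of its link; by symmetry, let it be $r$. It lies in a tight $s$-link $(r,w)$. Lemma~\ref{lemmask} excludes $t$ from $\Up(r,w)$ and $\Dn(r,w)$. Since $\hat r^{as}$ and $\hat r^{sb}$ increase, these sets are $\{a\}$ and $\{b\}$. Now Lemma~\ref{lemlink} gives $r^{as}\approx\hat r^{as}$ and $r^{sb}\approx\hat r^{sb}$.
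\end{proof}

\begin{lem}\label{lemtype}
Any two chains in a homogeneous sequence have the same type.
\end{lem}

\begin{proof}
Let the first chain consist of a $3$-link $(r,c)$ and a $4$-link $(r',c')$, with $a=1$ and $b=2$. If the second chain has another type, then, after a reversal if necessary, it contains a $1$-link $(\rho,\kappa)$. We always take the indices of the second chain on one side of those of the first. The choice of the side plays no role, so duality is available. Fixed indices are omitted.

\step1 Suppose that $2\in\Top(\rho,y)$ for some $y\in\{c,c'\}$ and $2\in\Top(x,\kappa)$ for some $x\in\{r,r'\}$. Then $\rho$ and $\kappa$ are exact in $2$, and their conflict gives
$$y^{12}(j)\leq\hat\rho^{12}<\hat\kappa^{12}\leq x^{12}(j')$$
for all $j,j'$ on the chosen side. For $j'<j$ this contradicts (c1). By duality, we may assume that $2$ lies in neither $\Top(\rho,c)$ nor $\Top(\rho,c')$.

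\step2 Suppose that $1\in\Top(\rho,c)$. By (r2), the set $\Top(\hat\rho,c)$ contains a further layer. That layer is $4$, since $c^{12}$ and $c^{13}$ increase. For $m=2,3$ we get
\begin{gather*}
(c')^{14}(j)<(r')^{14}(j+1)\leq c^{14}(j+2)=\hat\rho^{14},\\
(\hat c')^{1m}(j)\geq r^{1m}(j-1)>c^{1m}(j-2)\geq\hat\rho^{1m}.
\end{gather*}
So in the layers $1,2,3$ the difference $\hat c'-\hat\rho$ is less than $c'_4-\hat\rho_4\leq N(\rho,c')$. Hence $\Top(\rho,\hat c')=\{4\}$, contrary to (r2). The case of $c'$ is symmetric. Since $c,c'$ are exact in $1$ and $2$, both $\Top(\rho,\hat c)$ and $\Top(\rho,\hat c')$ are contained in $\{3,4\}$.

\step3 By (r2), the first of these sets contains $4$ and the second contains $3$. So $\hat c^{34}\leq\rho^{34}\leq(\hat c')^{34}$. If $c$ is not $4$-doubtful and $c'$ is not $3$-doubtful, then
$$\hat r^{34}<\hat c^{34}\leq(\hat c')^{34}<(\hat r')^{34}$$
and $c\neq c'$, which contradicts (c3). Hence some $\gamma\in\{c,c'\}$ is doubtful in both $3$ and $4$, and (r2) gives $\Top(\rho,\hat\gamma)=\{3,4\}$. In particular, $\rho^{34}$ is constant.

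\step4 If the second chain has type $\{1,2\}$, then $\rho^{34}$ is strictly monotone, a contradiction. So we may assume that its other link $(\rho',\kappa')$ is a $3$-link, and its layers $a,b$ are $2,4$ in some order. Take $\gamma$ at the far end of the sequence and $i$ in the middle. By (c1) and (c2) for the second chain, with suitable indices $i',i''$ near $i$ in each line,
\begin{gather*}
(\rho')^{34}(i)<(\kappa')^{34}(i')\leq\rho^{34}(i'')=\hat\gamma^{34},\\
(\rho')^{14}(i)\geq\kappa^{14}(i')>\rho^{14}(i'')>\hat\gamma^{14},\qquad
(\rho')^{24}(i)>\rho^{24}(i')>\hat\gamma^{24}.
\end{gather*}
Thus $\Top(\rho'(i),\hat\gamma)=\{3\}$, contrary to (r2).
\end{proof}

We need two known results. First, a finite digraph with independence number $\alpha$ has a probability distribution that gives weight at least $1/(2\alpha)$ to every closed in-neighborhood~\cite{HLNT}. Second, if a set system has VC-dimension $d$, then all its sets of weight at least $\varepsilon$ can be met by a number of points bounded in terms of $d$ and $\varepsilon$~\cite{HW}.

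\begin{thr}\label{thranchors}
There is an absolute constant $C$ such that some set of at most $C$ anchors leaves at most two layers misread.
\end{thr}

\begin{proof}
Consider all triples of witnesses for three distinct layers, produced by all possible sets of anchors. Draw an arc $J'\to J$ if some vertex of $J'$ does not respect some witness of $J$. Every triple has a loop, since it contains an inexact vertex of $W_0$ together with its partner.

The types of three chains given by Lemma~\ref{lemchain} include three distinct layers, so they are not all equal. By Lemma~\ref{lemtype}, there is no homogeneous sequence. By Ramsey's theorem, the independence number of the digraph is then bounded by an absolute constant.

The entries of $N$ are determined by the true vectors. So the in-neighborhood of $J$ is given by a Boolean combination of boundedly many linear inequalities in the boundedly many coordinates of $J'$. Such sets have bounded VC-dimension. The two quoted results give a bounded set of triples that meets every in-neighborhood. Take their vertices, together with one row and one column, as anchors. If three layers were misread, these anchors would produce a triple that they all respect, which is impossible.
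\end{proof}

\begin{cor}\label{cortwo}
Given $N$, one can list in polynomial time some pairs of layers so that, if four layers cover $N$, then one of the pairs extends to four such layers.
\end{cor}

\begin{proof}
Guess the anchors of Theorem~\ref{thranchors} and two layers that are not misread, say $1$ and $2$. Every estimate is a coordinate of an anchor plus a signed sum of at most $\ell_0+1$ entries. So the safe and suspect entries depend only on the signs of polynomially many affine forms in at most $4C$ coordinates. We guess a face of this hyperplane arrangement of bounded dimension and compute with a point of that face.

For $t=1,2$, find any layer in which all entries that are safe in $t$ or $t$-suspect are tight; the true layer $t$ is one. Every other entry is tight in the true layer $3$ or $4$.
\end{proof}

\section{Reducing the completion problem to segments}\label{secseg}

Let $\varphi_1,\varphi_2$ be given layers. Scale the rows and columns so that $\varphi_1+\varphi_2=0$, and call $p=\varphi_1$ the \textit{position}. It remains to solve the following problem.

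\begin{prob} COMPLETION.

Given $N$ and positions with $N(r,c)\geq|p(c)-p(r)|$. An entry for which this inequality is strict is an \textit{edge}.

Find layers $f,g$ such that every edge is tight in $f$ or $g$, if they exist.
\end{prob}

For a real $q$, put
$$D_q(r,c)=N(r,c)-|q-p(r)|-|q-p(c)|,\qquad\theta(q)=\max_{r,c}D_q(r,c).$$
For a layer $\varphi$, put $\varphi_q(r)=\varphi(r)+|q-p(r)|$ and $\varphi_q(c)=\varphi(c)-|q-p(c)|$. The functions $U_\varphi(q)=\max_c\varphi_q(c)$ and $L_\varphi(q)=\min_r\varphi_q(r)$ are $1$-Lipschitz, and $U_\varphi-L_\varphi\leq\theta$. We call $\varphi$ \textit{thick} at $q$ if equality holds there. Every solution satisfies
\begin{equation}\label{eqblock}
D_q(r,c)^+=\max\{0,\,f_q(c)-f_q(r),\,g_q(c)-g_q(r)\},
\end{equation}
so one of its layers is thick wherever $\theta>0$. If $q$ lies between $p(r)$ and $p(c)$, then~\eqref{eqblock} is all that is required of the entry $(r,c)$.

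Vertices without edges can be deleted. If $\theta(q)\leq0$, then no edge crosses $q$, and solutions on the two sides combine once they are shifted so that $\varphi_q(c)\leq0\leq\varphi_q(r)$. So we assume that $\theta$ is positive on an interval $(q_0,q_1)$ containing all positions and vanishes at its ends. Let $P$ be a set of polynomial size that contains $q_0$, $q_1$ and all positions, such that between consecutive points of $P$ one entry attains $\theta$. The \textit{breaks} of a solution are $q_0$, $q_1$, and the points of $P$ at which both layers are thick.

A \textit{screen} at $q$ is a set of rows and columns placed at $q$, with given values of $f$ and $g$ and given entries with the vertices to the left of $q$. It includes the original vertices with position $q$. The screens at $q_0$ and $q_1$ are empty.

\begin{lem}\label{lemscreen}
For $q\in P\setminus\{q_0,q_1\}$, one can list in polynomial time a family of screens with the following property. Let a solution have a break at $q$, and shift it so that $L_f(q)=L_g(q)=0$. After a change of its values at position $q$ that preserves $U_f,U_g,L_f,L_g$, there is a listed screen such that

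(1) the solution agrees with the screen at position $q$, and its part to the left of $q$ satisfies the entries of the screen;

(2) any values to the left of $q$ that satisfy the entries of the screen also satisfy all entries with the remaining part of the solution;

(3) in each layer, the least value of a row of the screen is $0$ and the greatest value of a column is $\theta(q)$.
\end{lem}

\begin{proof}
\step1 Write $D=D_q$ and $\theta=\theta(q)$. Put $\eta(r)=\theta-\max_cD(r,c)^+$ and $\eta(c)=\max_rD(r,c)^+$. Call a row \textit{active} if $\eta(r)<\theta$, and a column active if $\eta(c)>0$. By~\eqref{eqblock},
$$\min\{f_q(r),g_q(r)\}\geq\eta(r),\qquad\max\{f_q(c),g_q(c)\}\leq\eta(c),$$
with equality at active vertices. We call such values \textit{tame}. The screen contains a column with values $(\theta,\theta)$ and a row with values $(0,0)$, whose entries express tameness.

\step2 If $\eta(r)\geq\eta(c)$, then $D(r,c)\leq0$ and all tame values satisfy~\eqref{eqblock}. So consider only pairs with $\eta(r)<\eta(c)$; their endpoints are active. Tame values at an active vertex are determined by $y=g_q-f_q$. Let $\mu=\min\{|y(r)|,|y(c)|\}$ if $y(r)y(c)>0$, and $\mu=0$ otherwise. The right side of~\eqref{eqblock} is $(\eta(c)-\eta(r)-\mu)^+$. With $\delta(r,c)=\eta(c)-\eta(r)-D(r,c)^+$, the condition reads
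$$\mu=\delta(r,c)\ \text{ if }D(r,c)>0,\qquad\mu\geq\delta(r,c)\ \text{ otherwise.}$$

\step3 The pairs with $\delta>0$ are those in which $y$ has the same nonzero sign at both ends. For each sign, the neighborhoods in this graph are nested. So it has at most two nontrivial components, and we guess their signs. Let $a(v)$ be the largest $\delta$ at $v$, or $0$ if there is none. The \textit{canonical} value of $y(v)$ is $\pm a(v)$, with the sign of the component of $v$. Replacing true values by canonical ones preserves all the conditions of Step~2. We do this at position $q$. It changes only the worse value of a vertex, within the tame range, so $U$ and $L$ are unaffected.

Call $v$ \textit{excessive} if $|y(v)|>a(v)$. The screen contains a canonical copy of every active vertex with $p(v)\geq q$. For each sign, guess an excessive column $c^*$ of that sign to the right of $q$ that maximizes $\eta-a$, if there is one. Add a copy of $c^*$ with the same sign and $|y|=\theta+1$. Do the dual for rows. The entries of the copies express~\eqref{eqblock}. Now (1) and (3) hold.

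\step4 To prove (2), let a row $r$ to the left of $q$ satisfy the screen but violate its condition with a true column $c$. Then $c$ is excessive, $D(r,c)>0$, the signs of $y(r)$ and $y(c)$ agree, and $|y(r)|>\delta(r,c)=a(c)$. Hence
$$\eta(r)<\eta(c)-a(c)\leq\eta(c^*)-a(c^*),$$
so $D(r,c^*)>0$. The extra copy of $c^*$ forces $|y(r)|=\delta(r,c^*)$, and thus $\delta(r,c^*)>\delta(r,c)$. The true value of $y(r)$ therefore has the sign of $y(c)$ and modulus above $\delta(r,c)$. So the true solution has $\mu>\delta(r,c)$, a contradiction. The case of a column is dual.
\end{proof}

\begin{prob} SEGMENT.

Given an instance of COMPLETION whose vertices are split, from left to right, into a group $O^-$, the \textit{inner} vertices, and a group $O^+$, and given a row $B_v$ and a column $T_v$ for each inner vertex $v$. The values of $f$ are prescribed on $O^-$, $O^+$ and all $B_v,T_v$. The values of $g$ are prescribed on each group up to an additive constant.

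Promise: Some solution takes these values, and in it every entry $(B_v,T_v)$ attains $\theta(p(v))>0$ and is tight in $f$ but not in $g$.

Find a solution with the prescribed values.
\end{prob}

\begin{thr}\label{thrseg}
If SEGMENT is solvable in polynomial time, then so is COMPLETION.
\end{thr}

\begin{proof}
We go through $P$ from left to right. For each point $q$ and each screen at $q$, we store at most one assignment to the vertices with $p\leq q$ that satisfies their mutual entries and the screen. We start with the empty assignment at $q_0$.

Suppose that an assignment stored at $q$ extends to a solution, and let $q'$ be the first break of that solution after $q$. Between consecutive points of $P$, the entry attaining $\theta$ is an edge, so it is tight in a layer, which is thick there. Hence one layer, say $f$, is thick on all of $[q,q']$. The entries attaining $\theta$ determine $U_f$ and $L_f$ on $[q,q']$ up to one common constant. Guess $q'$, the thick layer, and the screen at $q'$ given by Lemma~\ref{lemscreen}.

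Let $O^-$ be the stored part, let the inner vertices be those with $q<p<q'$, and let $O^+$ be the screen. Define the entries inside $O^+$ so that its values satisfy them. By Lemma~\ref{lemscreen}, this instance has a solution with the same $U_f,U_g,L_f,L_g$ on $[q,q']$. For an inner vertex $v$, let $(B_v,T_v)$ be any entry attaining $\theta(p(v))$. It is tight in $f$ and not in $g$, because $p(v)$ is not a break. The values of $f$ at $B_v$ and $T_v$ are read from $L_f$ and $U_f$. The values of $f$ on the two groups are aligned with them, since $L_f$ vanishes at $q$ and at $q'$ in the normalizations of the respective nonempty screens.

We have an instance of SEGMENT. Solving it, we store an assignment for the screen at $q'$, unless one is already there. By Lemma~\ref{lemscreen}(2), the stored assignment extends to a solution. By induction we reach $q_1$.
\end{proof}

\section{The free choices in a segment}\label{secfree}

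Consider an instance of SEGMENT. We first move the groups far apart. For a large $\Lambda$, shift the positions in $O^-$ by $-\Lambda$ and those in $O^+$ by $\Lambda$. In both groups, subtract $\Lambda$ from the values at rows and add $\Lambda$ to the values at columns. Increase each entry by $\Lambda$ for each endpoint in a group. As an exception, redefine an entry inside one group as the largest of the distance and the two prescribed differences. The functions $\varphi_q$ for $q$ between the groups do not change, so the problem and the promise are preserved.

A vertex with a prescribed value of $f$ is \textit{fixed}, and we write $h=f$ for it. For the other vertices, put $h(r)=\max_c(h(c)-N(r,c))$ and $h(c)=\min_r(h(r)+N(r,c))$, taken over fixed vertices. In any solution, $f\geq h$ on rows and $f\leq h$ on columns.

We draw a vertex at the point $(\alpha,\beta)=(h-p,h+p)$. We write $v\prec w$, and say that $w$ is \textit{above} $v$, if both coordinates of $w$ are larger; $v\preceq w$ is the weak version. Since $\Lambda$ is large, the columns of $O^-$ have larger $\alpha$, and its rows smaller $\beta$, than all vertices outside $O^-$. The same holds for $O^+$ with $\alpha$ and $\beta$ exchanged. Put
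$$s(r,c)=N(r,c)-h(c)+h(r),\qquad\sigma(r,c)=\max\{0,\,\alpha(r)-\alpha(c),\,\beta(r)-\beta(c)\}.$$
An entry with $s<0$ is a \textit{clash}. It has no fixed endpoint and satisfies $r\prec c$. All other entries have $s\geq\sigma$, and those with $s>\sigma$ are \textit{rigid}. A rigid entry is an edge that cannot be tight in $f$. An entry with $s=\sigma$ is an edge exactly when $r\prec c$.

In the variables $x=g-h$, every solution satisfies the \textit{basic system}. It consists of the inequalities $x(c)-x(r)\leq s(r,c)$, with equality for rigid entries, and of the prescribed differences inside $O^-$ and $O^+$.

Let $(\rho,\kappa)$ be a clash. The entries of $B_\kappa$ and $T_\rho$ give $h(\kappa)\leq U_f(p(\kappa))$ and $h(\rho)\geq L_f(p(\rho))$. Since $U_f$ and $L_f$ are $1$-Lipschitz, we get
$$B_\rho\preceq\rho\prec\kappa\preceq T_\kappa,\qquad\rho\prec T_\rho,\qquad B_\kappa\prec\kappa.$$
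Also, $x(T_v)\leq x(B_v)$, because $s(B_v,T_v)=0$.

\begin{lem}\label{lemmode}
In a solution, exactly one endpoint of each clash has $f\neq h$.
\end{lem}

\begin{proof}
At least one does, since $f$ is a layer. If both $\rho$ and $\kappa$ do, then the edges $(\rho,T_\kappa)$ and $(B_\kappa,\kappa)$ are tight in $g$. This gives $x(\rho)\leq x(T_\kappa)\leq x(B_\kappa)\leq x(\kappa)$, while $x(\kappa)-x(\rho)\leq s(\rho,\kappa)<0$.
\end{proof}

By a \textit{component} we mean a nontrivial connected component of the graph of clashes. Each component is either in the \textit{upper mode}, with all its rows displaced from $h$, or in the \textit{lower mode}, with all its columns displaced. We may give every displaced vertex the best value of $f$ allowed by its clashes, and every other vertex the value $h$. This keeps all tight entries tight. In particular, we fix all vertices outside the components.

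Now the modes determine $f$. The mode of a component $X$ adds equalities to the basic system, one for each edge that has a displaced endpoint in $X$ and is not tight in $f$. These include all edges joining a displaced vertex of $X$ to a vertex outside $X$. An assignment of modes is \textit{good} if the resulting system is feasible. Our task is to find a good assignment.

If the mode of a component in the promised solution is known, we fix its vertices accordingly and update $h$ on them. Throughout this process, every inner vertex has $s=0$ with some fixed vertex. Call $X$ \textit{free} if each of its modes is consistent with the basic system, and let $x^U$ and $x^L$ be solutions for the upper and the lower mode. A component that is not free can be fixed.

\begin{lem}\label{lemnorigid}
No rigid entry has an endpoint in a free component.
\end{lem}

\begin{proof}
By duality, let $(\rho,c)$ be rigid, where $(\rho,\kappa)$ is a clash of a free component. In $x^L$ we have $x(B_\rho)\leq x(\kappa)<x(\rho)$. So
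$$s(B_\rho,c)\geq x(c)-x(B_\rho)>s(\rho,c)>\sigma(\rho,c)\geq\sigma(B_\rho,c),$$
and $(B_\rho,c)$ is rigid. Hence $x(\rho)-x(B_\rho)$ has the same positive value in all solutions of the basic system. But $x^U$ satisfies $x(\rho)\leq x(T_\rho)\leq x(B_\rho)$.
\end{proof}

\begin{lem}
Let $X$ and $Y$ be distinct free components, and let a row $\rho\in X$ be below a column $\kappa\in Y$. Then $X$ is in the lower mode in the promised solution.
\end{lem}

\begin{proof}
Otherwise $x(\kappa)=x(\rho)=x(T_\kappa)$, by Lemma~\ref{lemnorigid}. If $Y$ is in the upper mode, then a row $\rho'$ clashing with $\kappa$ has $x(T_\kappa)=x(\rho')>x(\kappa)$, a contradiction. If $Y$ is in the lower mode, then $x(B_\kappa)=x(\kappa)=x(T_\kappa)$. So $(B_\kappa,T_\kappa)$ is tight in $g$, against the promise.
\end{proof}

We fix components as long as possible. After that, all remaining components are free, and no row of one is below a column of another. For such a component $X$, let $\U(X)$ be the set of columns outside $X$ that are above a row of $X$. Let $\D(X)$ be the set of rows outside $X$ that are below a column of $X$.

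\begin{lem}\label{lemZ}
Let $x$ satisfy the basic system and the equalities of one mode of $X$. In the upper mode, the rows of $X$ and the columns of $\U(X)$ have a common value $Z$. In the lower mode, the columns of $X$ and the rows of $\D(X)$ do. In both cases,
\begin{equation}\label{eqZ}
x(c)-Z\leq\sigma(\rho,c),\qquad Z-x(r)\leq\sigma(r,\kappa)
\end{equation}
for all $\rho,\kappa\in X$ and $r,c\notin X$.
\end{lem}

\begin{proof}
By duality, consider the upper mode. Every row that clashes with $\kappa$ has the value $x(T_\kappa)$. Connectivity and Lemma~\ref{lemnorigid} give the common value and the first inequality. For the second, it suffices to show that $s(r,T_\kappa)\leq\sigma(r,\kappa)$. If $(r,T_\kappa)$ is not rigid, this follows from $\kappa\preceq T_\kappa$. If it is rigid, then in $x^L$ we have $x(T_\kappa)\leq x(B_\kappa)=x(\kappa)$, so $s(r,T_\kappa)\leq x(\kappa)-x(r)\leq\sigma(r,\kappa)$.
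\end{proof}

Let $\alpha^+$ and $\beta^-$ be the least values of $\alpha$ and $\beta$ on the rows of $X$. Let $\alpha^-$ and $\beta^+$ be their greatest values on the columns of $X$. The points $z^\pm=(\alpha^\pm,\beta^\pm)$ are the \textit{corners} of $X$. The \textit{right shadow} of $X$ consists of the columns with $\beta\geq\beta^+$ and the rows with $\alpha\leq\alpha^+$. The \textit{left shadow} consists of the columns with $\alpha\geq\alpha^-$ and the rows with $\beta\leq\beta^-$. We note three consequences of these definitions.

(s1) For a vertex in the right shadow, \eqref{eqZ} is equivalent to the same inequality with $z^+$ in place of $\rho$ or $\kappa$. The same holds for the left shadow and $z^-$.

(s2) If $c$ is only in the left shadow and $r$ only in the right one, then $\sigma(z^-,c)+\sigma(r,z^+)\leq\sigma(r,c)$. Indeed, the left side equals $(\beta^--\beta(c))^++(\beta(r)-\beta^+)^+$, where $\beta(c)<\beta^+$ and $\beta^-<\min\{\beta(r),\beta^+\}$. The mirror statement holds as well.

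(s3) A point that is neither above a row of $X$ nor below a column of $X$ satisfies either $\alpha\leq\alpha^+,\ \beta\geq\beta^+$ or $\alpha\geq\alpha^-,\ \beta\leq\beta^-$. Indeed, such an alternative holds for each single clash, and clashes with a common vertex give the same side.

\begin{lem}\label{lemshadow}
For every rigid entry $(r,c)$, exactly one shadow of $X$ contains both $r$ and $c$.
\end{lem}

\begin{proof}
We use $x=x^U$ and the inequality $x(c)-x(r)>\sigma(r,c)$.

\step1 Suppose that $r$ is above a row $\rho\in X$. Then $r$ is inner, so $s(r,c')=0$ for a fixed column $c'$. We have $r\preceq c'$, so $c'\in\U(X)$ and $x(r)\geq Z$. Hence $x(c)-Z>\sigma(r,c)\geq\sigma(\rho,c)$, contrary to~\eqref{eqZ}. Dually, $c$ is not below a column of $X$.

\step2 Suppose that $r$ is in neither shadow. By (s3) we have $r\in\D(X)$, so $x(r)\geq Z$. If $c\in\U(X)$, then $x(c)\leq Z$, a contradiction. Otherwise (s3) applies to $c$, say with $\alpha(c)\leq\alpha^+$ and $\beta(c)\geq\beta^+$. Then $x(c)-Z\leq\alpha^+-\alpha(c)<\alpha(r)-\alpha(c)$, again a contradiction. Dually, $c$ lies in a shadow.

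\step3 If no shadow contains both vertices, then (s1) and (s2) give $x(c)-x(r)\leq\sigma(r,c)$. If both shadows contain both, then $c\in\U(X)$ and $r\in\D(X)$, so $x(c)\leq Z\leq x(r)$.
\end{proof}

\begin{lem}\label{lemmono}
Let $c,c'\in\U(X)$, and let $r$ be a row outside $X$ with $\sigma(r,c')\leq\sigma(r,c)$. Then $s(r,c')\leq s(r,c)$. If $(r,c)$ is rigid, then $(r,c')$ is rigid with the same value of $s$. The first assertion remains true if $c$ is a corner of $X$, the row $r$ lies in the corresponding shadow, and $s(r,c)$ is read as $\sigma(r,c)$.
\end{lem}

\begin{proof}
In $x^U$ we have $x(c)=x(c')=Z$, where a corner is given the value $Z$. If $(r,c')$ is rigid, then $s(r,c')=Z-x(r)\leq s(r,c)$. If it is not, then $s(r,c')\leq\sigma(r,c)\leq s(r,c)$. If $(r,c)$ is rigid, then $s(r,c')\geq Z-x(r)=s(r,c)>\sigma(r,c')$.
\end{proof}

\section{Choosing the modes}\label{secpieces}

Take clashes $(\rho,\kappa)$ and $(\rho',\kappa')$ in distinct components. Neither $\rho\prec\kappa'$ nor $\rho'\prec\kappa$ holds. So, up to exchanging the clashes, $\alpha(\kappa')\leq\alpha(\rho)$ and $\beta(\kappa)\leq\beta(\rho')$. By connectivity, the components can be ordered as $X_1,\ldots,X_\tau$ so that
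$$\alpha^-_{j+1}\leq\alpha^+_j,\qquad\beta^+_j\leq\beta^-_{j+1}.$$
We assume that $\tau\geq1$ and write $\U_j=\U(X_j)$, $\D_j=\D(X_j)$.

For $0\leq j\leq\tau$, \textit{piece $j$} consists of the fixed vertices that lie in the right shadow of $X_j$ and the left shadow of $X_{j+1}$, together with the corners $z_j^+$ and $z^-_{j+1}$. Here and below, references to $X_0$ and $X_{\tau+1}$ are omitted. A corner of $X_j$ counts as both a row and a column, has the value $Z_j$, and has $s=\sigma$ with all vertices. By Lemma~\ref{lemshadow}, each rigid entry lies in exactly one piece. The groups $O^-$ and $O^+$ lie in pieces $0$ and $\tau$.

Given the modes, the \textit{constraints of piece $j$} are those of the basic system inside it, with the equalities of $O^-$ and $O^+$ assigned to pieces $0$ and $\tau$, and the \textit{ties} for $i=j,j+1$. A tie says that $x=Z_i$ on $\U_i$ if $X_i$ is in the upper mode, and on $\D_i$ otherwise.

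\begin{lem}\label{lempieces}
An assignment of modes is good if and only if the constraints of all pieces have a common solution.
\end{lem}

\begin{proof}
Necessity follows from Lemma~\ref{lemZ} and (s1). For the inequalities between two corners, apply~\eqref{eqZ} to a column of value $Z_j$, which exists weakly above each column of $X_j$.

Conversely, take a common solution. If a row and a column lie in pieces but share none, then they lie in opposite shadows of some $X_j$, each in one shadow only. Their inequality follows from (s2) by induction on the distance between the pieces.

Every remaining vertex belongs to some $X_j$ or lies in neither of its shadows. The vertices of $X_j$, and the remaining vertices of its tied set, receive their values in $x^U$ or $x^L$, shifted so that the common value is $Z_j$. All other columns receive $-\infty$ and rows $+\infty$; they occur in no equality, by Lemma~\ref{lemshadow}. A column treated at $X_j$ has $x\leq Z_j$, $\alpha\leq\alpha_j^-$ and $\beta\leq\beta_j^+$, and dually for rows. So its inequality with a row in a shadow of $X_j$, or with a row treated at another component, follows from the inequalities for the corners. The constraints among the vertices treated at $X_j$ hold in $x^U$ or $x^L$.
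\end{proof}

Two adjacent pieces share only $Z_j$ and some vertices of $\U_j\cup\D_j$. We now replace all of these by two numbers. A vertex is \textit{held} in a piece if it occurs in a rigid entry, a tie, or a group assigned to that piece. If $X_j$ is in the lower mode, let $\U_j^-$ and $\U_j^+$ consist of the columns of $\U_j$ that are held in a piece with index less than $j$ and at least $j$, respectively. If it is in the upper mode, put $\U_j^\pm=\U_j$. Define $\D_j^\pm$ dually.

\begin{defn}
The system $\Pi_j$ has its own copy of each variable of piece $j$, and four \textit{terminals} $F_j,K_j,F_{j+1},K_{j+1}$. It consists of the constraints of piece $j$ other than the ties, and of the following conditions on the vertices of the piece:

(t1) $x\leq F_j$ on $\U_j$, with equality on $\U_j^-$;

(t2) $x\geq K_j$ on $\D_j$, with equality on $\D_j^-$;

(t3) $Z_j=F_j$ in the upper mode of $X_j$, and $Z_j=K_j$ in the lower mode;

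(t4) the same conditions for $X_{j+1}$, with equality on $\U_{j+1}^+$ and $\D_{j+1}^+$.
\end{defn}

\begin{lem}\label{lemterm}
An assignment of modes is good if and only if $\Pi_0,\ldots,\Pi_\tau$ have solutions that agree on the terminals.
\end{lem}

\begin{proof}
\step1 Take such solutions. Give each held column its value in a piece where it is held, and the other columns $-\infty$. A column held in pieces $i<i'$ lies in $\U_j^-\cap\U_j^+$ for $i<j\leq i'$, so its copies in these pieces agree. By (t1) and (t4), all its other copies are at least as large. Treating the rows dually, we get a common solution as in Lemma~\ref{lempieces}.

\step2 Conversely, take a common solution in which the vertices that are not held have infinite values. Let $c^+$ be a column of $\U_j$ with the greatest $\beta$; it lies in piece $j$. For $c\in\U_j$ and a row $r$ in the right shadow, $\sigma(r,c)=(\beta(r)-\beta(c))^+$. So $s(r,c^+)\leq s(r,c)$ by Lemma~\ref{lemmono}. Also, if $c\in\U_i$ with $i>j$, then $c^+\in\U_i$.

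It follows that if $c$ is held in a piece with index at least $j$, then so is $c^+$, and $x(c)=x(c^+)$. For a rigid entry this is Lemma~\ref{lemmono}, and for a tie it is clear. If $c\in O^+$, then $c^+\in O^+$, and the solution $x^U$ for $X_j$ shows that their prescribed difference is zero. So $x$ is constant on $\U_j^+$, and by symmetry on $\U_j^-$.

\step3 Let $F_j$ be the larger of these constants, or $-\infty$ if both sets are empty, and define $K_j$ dually. To solve $\Pi_j$, start from $x$. If a column $c\in\U_j^-$ has $x(c)<F_j$, then $F_j=x(c^+)$ and $c$ is not held in piece $j$ or later. Raise its copy to $F_j$. By Step~2, each inequality for this copy follows from the corresponding inequality for $c^+$. Make the symmetric changes for $\U_{j+1}^+$ and the dual changes for rows. For a raised column and a lowered row, apply Step~2 and then its dual.
\end{proof}

The \textit{state} of $X_j$ is its mode together with the maximal run of consecutive components in that mode that contains $X_j$. For $i<i'<j$ we have $\U_i\cap\U_j\subset\U_{i'}$, and similarly for $\D$. So the state determines $\U_j^\pm$ and $\D_j^\pm$, and $\Pi_j$ depends only on the states of $X_j$ and $X_{j+1}$. There are $O(\tau^2)$ states. Assignments of modes correspond to sequences of states in which neighbors describe the same run, or adjacent runs of opposite modes.

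Each $\Pi_j$ is invariant under adding a constant to all variables. Therefore only the numbers $d_j=K_j-F_j$ matter. The next lemma prevents the set of their possible values from splitting into exponentially many intervals.

\begin{lem}\label{lemdrift}
For $1\leq j<\tau$ there is a real number $\delta_j$ with the following property. For any states that make $\Pi_j$ feasible, the set of attainable pairs $(d_j,d_{j+1})$ has the form
$$d_j\in I,\qquad d_{j+1}\in I',\qquad a\leq d_{j+1}-d_j\leq b,$$
where $I,I'$ are closed intervals and $-\infty\leq a\leq\delta_j\leq b\leq\infty$.
\end{lem}

\begin{proof}
\step1 View $\Pi_j$ as a digraph. Its \textit{core}, on the vertices of the piece, does not depend on the states. It has an arc $c\to r$ of weight $-s(r,c)$ for each entry, and the reverse arc of weight $s(r,c)$ for each rigid entry. The arcs at the terminals have weight zero.

Draw each core vertex at the nearest point of the rectangle
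$$[\alpha^-_{j+1},\alpha^+_j]\times[\beta^+_j,\beta^-_{j+1}],$$
and each arc as a segment. In the piece, the coordinates of a column can only be too large and those of a row too small. So this preserves $\sigma$. The neighbors of $K_j$ and $F_{j+1}$ are drawn on the opposite sides $\beta=\beta_j^+$ and $\beta=\beta^-_{j+1}$. Those of $F_j$ and $K_{j+1}$ are drawn on the opposite sides $\alpha=\alpha^+_j$ and $\alpha=\alpha^-_{j+1}$.

\step2 Suppose that an arc of a core path from $u$ to $v$ meets an arc of a core path from $u'$ to $v'$. We claim that there are core walks from $u$ to $v'$ and from $u'$ to $v$ whose total weight is at least that of the paths.

Fix a solution $x$ of the core, and let the \textit{cost} of an arc be the slack of its inequality. We need walks of no greater total cost. Put $e(r,c)=\sigma(r,c)-x(c)+x(r)$. The arc $c\to r$ has cost $e(r,c)^+$, and the entry is rigid exactly when $e(r,c)<0$. The ends of a rigid entry are joined at no cost in both directions. So we may regard the two arcs as $c\to r$ and $c'\to r'$. Since $\sigma$ satisfies the triangle inequality and is additive along segments,
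$$e(r,c')+e(r',c)\leq e(r,c)+e(r',c').$$
If neither $(r,c')$ nor $(r',c)$ is rigid, use the arcs $c'\to r$ and $c\to r'$. If, say, $(r,c')$ is rigid, use $c'\to r$ and the walk $c\to r\to c'\to r'$. The claim follows.

\step3 Write $F,K,F',K'$ for the terminals, in the order of the definition. Let $w(A,B)$ be the greatest weight of a path from $A$ to $B$ through the core, or $-\infty$ if there is none. The attainable values of the terminals are given by the inequalities $B-A\geq w(A,B)$. Eliminating $F'-F$, we get bounds on $d_j$ alone and on $d_{j+1}$ alone, and four further inequalities:
\begin{gather*}
w(K,K')+w(F',F)\leq d_{j+1}-d_j\leq-w(F,F')-w(K',K),\\
w(F,K')+w(F',K)\leq d_j+d_{j+1}\leq-w(K,F')-w(K',F).
\end{gather*}
Each bound in the second line comes from two paths that join the two pairs of opposite sides of the rectangle. Such paths meet. By Step~2, these bounds follow from
$$w(F,K)\leq d_j\leq-w(K,F),\qquad w(F',K')\leq d_{j+1}\leq-w(K',F').$$
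So the set has the required form, with $a$ and $b$ given by the first line.

\step4 Let $\Pi$ and $\Pi'$ be feasible systems for two choices of states, with weights $w$ and $w'$. It remains to prove that $w(K,K')+w'(K',K)\leq0$. Indeed, together with the dual inequality for $F$, this shows that every $a$ is at most every $b$.

Let the core part $Q$ of the first path run from $u$ to $v$, and the core part $Q'$ of the second from $u'$ to $v'$. Every core walk from $u$ to $v'$ has weight at most zero. If $X_j$ is in the lower mode in $\Pi$, the walk closes through $K$ in $\Pi$. Otherwise $u\in\D_j$, and it closes through $K$ in $\Pi'$. Similarly, every core walk from $u'$ to $v$ has weight at most zero. If an arc of $Q$ meets an arc of $Q'$, we are done by Step~2. We are also done if neither path has an arc.

\step5 Let $o=(\alpha^-_{j+1},\beta^+_j)$ be the common point of the sides of $K$ and $K'$. In the remaining cases, after exchanging the roles of the paths if necessary, $Q'$ has an arc and $u$ is a row of $\D_j$ drawn no farther from $o$ than $v'$. To see this, note first that a path without arcs is a row drawn at $o$. If both paths have arcs and do not meet, their ends do not interlace on the boundary. Then $u$ is strictly nearer to $o$ than $v'$, or $u'$ is strictly nearer than $v$. The nearer vertex is not a corner $z^\pm$, since these are the far ends of the two sides.

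Let $c\to v'$ be the last arc of $Q'$. We have $\sigma(u,c)\leq\sigma(v',c)$, so $s(u,c)\leq s(v',c)$ by the dual of Lemma~\ref{lemmono}. Replace this arc by $c\to u$ and continue along $Q$. We get a walk from $u'$ to $v$ whose weight is at least the total weight of $Q$ and $Q'$. By Step~4, that total is at most zero.
\end{proof}

\begin{thr}\label{thrsegment}
SEGMENT is solvable in polynomial time.
\end{thr}

\begin{proof}
For a sequence of states of $X_1,\ldots,X_j$, the values of $d_j$ allowed by $\Pi_0,\ldots,\Pi_{j-1}$ form a closed interval. It can be computed from the preceding interval and $\Pi_{j-1}$. For each $j$ and each state of $X_j$, we keep a list of such nonempty intervals with their sequences. We repeatedly discard an interval covered by the others in its list. This keeps the union unchanged, and afterwards no point lies in three intervals of a list. By Lemma~\ref{lemterm}, checking $\Pi_\tau$ against the final lists yields a good assignment.

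To bound the lists, we construct a set $S_j$ of polynomial size that meets every nonempty interval arising for $X_j$. Let $S_1$ contain a point of each initial interval. Let $E$ and $E'$ be the sets of finite endpoints of the intervals $I$ and $I'$ in Lemma~\ref{lemdrift}, over all pairs of states, and put
$$S_{j+1}=\bigl((S_j\cup E)+\delta_j\bigr)\cup E'.$$
Suppose that an interval $Y$ meets $S_j$ and has a nonempty image $\bigl((Y\cap I)+[a,b]\bigr)\cap I'$. Then $Y\cap I$ contains a point $y\in S_j\cup E$. Since $a\leq\delta_j\leq b$, the image contains $y+\delta_j$ or an endpoint of $I'$. So it meets $S_{j+1}$.

The size of $S_j$ grows by a polynomial amount at each step, and each list has at most $2|S_j|$ members.
\end{proof}

\section{Main results}\label{secmain}

We can now answer Question~\ref{que}.

\begin{thr}\label{thr4}
There is a polynomial-time algorithm that decides whether an integer matrix has factor rank at most $4$ and, if it does, finds a factorization.
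\end{thr}

\begin{proof}
List the pairs of layers given by Corollary~\ref{cortwo}. For each pair, solve COMPLETION by Theorems~\ref{thrseg} and~\ref{thrsegment}. The factor rank is at most $4$ if and only if one of these attempts gives four layers that cover $N$.

The numbers involved have polynomial length. Indeed, the search in Corollary~\ref{cortwo} takes place in bounded dimension. Each of the polynomially many later stages forms polynomially long sums and differences of earlier numbers, and their denominators are bounded by an absolute constant.
\end{proof}

\begin{thr}\label{thrmain}
The problem $k$-TMF is solvable in polynomial time for $k\leq4$ and is NP-complete for every $k\geq5$.
\end{thr}

\begin{proof}
The cases $k\leq3$ are known~\cite{DSS,Sh3}, and $k=4$ is Theorem~\ref{thr4}. For $k\geq5$, the problem belongs to NP by~\cite{Sh7} and is NP-hard by Lemma~\ref{lemhard}.
\end{proof}

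\end{document}
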